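\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BA}{\mathsf{BA}}
\newcommand{\MA}{\mathsf{MA}_{\aleph_1}}
\newcommand{\OT}{\mathsf{OCA}_{T}}
\newcommand{\OA}{\mathsf{OCA}_{ARS}}
\newcommand{\SOCA}{\mathsf{SOCA}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Ct}{\mathrm{Ct}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hc}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}

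\begin{document}

\title[Baumgartner's Axiom and the Two Coloring Axioms]{The Independence of Baumgartner's Axiom and the Two Open Coloring Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03E35, Secondary 03E02, 03E50}
\keywords{Baumgartner's Axiom, Open Coloring Axiom, Martin's Axiom, monotone functions, Suslin trees}

\begin{abstract}
We show that Baumgartner's Axiom $\BA$ and the open coloring axioms $\OT$ and $\OA$ are completely independent. All eight ways of affirming or denying them are consistent with $\ZFC$, and exactly seven are consistent with $\MA$. We also show that $\MA+\BA$ is consistent with an uncountable injective real function that has no uncountable monotone subfunction.
\end{abstract}

\maketitle

\section{Introduction}

Baumgartner's Axiom, $\BA$ for short, makes the following assertion:
\begin{quote}
Any two $\aleph_1$-dense sets of reals are isomorphic as linear orders.
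\end{quote}

Baumgartner \cite{Ba} forced it by a ccc iteration. In developing his method, Abraham, Rubin, and Shelah \cite{ARS} isolated several partition principles for open graphs, among them the Semiopen Coloring Axiom $\SOCA$ and an Open Coloring Axiom $\OA$. Todor\v{c}evi\'{c} \cite{To} then formulated a second Open Coloring Axiom $\OT$. The statements are given in Section~\ref{sec:axioms}. All of these principles follow from $\mathsf{PFA}$.

The implications among them have mostly been studied one hypothesis at a time. The theory $\MA+\OA$ proves neither $\BA$ nor $\OT$, because it allows an increasing set of reals \cite[Theorem~3.1]{ARS}. Farah \cite{Fa} showed that $\OT$ does not prove $\BA$, and Moore \cite{Mo21} showed that it does not prove $\OA$. Notaro \cite{No} has recently obtained both of these failures in a single model of $\MA+\OT$. In combination the axioms are strong. Moore \cite{Mo02} derived $2^{\aleph_0}=\aleph_2$ from $\OT+\OA$, and by the arguments of \cite[Section~6]{ARS} the theory $\MA+\OT+\OA$ proves $\BA$.

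Two questions remain, and as far as we know neither has been answered. Does $\BA$, with or without Martin's Axiom, produce uncountable homogeneous sets for continuous colorings? Do any two of $\BA$, $\OT$, and $\OA$ imply the third? We show that both answers are negative.

\begin{theorem}\label{thm:monotone}
It is consistent relative to $\ZFC$ that $\MA+\BA$ holds and some uncountable injective real function has no uncountable monotone subfunction. In particular, $\MA+\BA$ implies none of $\SOCA$, $\OA$, and $\OT$, even for spaces of size $\aleph_1$.
\end{theorem}

\begin{theorem}\label{thm:two}
Each of the following theories is consistent relative to $\ZFC$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\MA+\BA+\OT+\neg\OA$;
\item $\OT+\OA+\neg\BA$;
\item $\MA+\BA+\OA+\neg\OT$.
\end{enumerate}
\end{theorem}

Abraham and Shelah \cite{AS} obtained a function as in Theorem~\ref{thm:monotone} together with $\MA$. Their function comes from a $2$-entangled set, which refutes $\BA$. Similarly, the object that refutes $\OA$ in \cite{No} refutes $\BA$ as well. The main point below is that any two $\aleph_1$-dense sets can be made isomorphic without harming a given counterexample to a coloring axiom.

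One can also separate such axioms by the size of the continuum. Indeed, $\BA$ is consistent with $2^{\aleph_0}>\aleph_2$, whereas full Martin's Axiom together with $\OA$ is not \cite{ARS}. This says nothing about $\SOCA$, and all our models satisfy $2^{\aleph_0}=\aleph_2$. Part~(b) of Theorem~\ref{thm:two} strengthens Farah's theorem. Part~(c) is the softest of the three, since its counterexample to $\OT$ has size $\aleph_2$. We do not know whether one of size $\aleph_1$ is possible there.

With the earlier results, this determines all implications among the three axioms.

\begin{corollary}\label{cor:eight}
Each of the eight assignments of truth values to $\BA$, $\OT$, and $\OA$ is consistent relative to $\ZFC$. The assignment $\OT+\OA+\neg\BA$ contradicts $\MA$, and the other seven are consistent with it.
\end{corollary}

Section~\ref{sec:prel} collects the axioms and the standard tools. In Section~\ref{sec:main} we prove a preservation theorem for arbitrary open graphs, which yields Theorems~\ref{thm:monotone} and~\ref{thm:two}(a). In Section~\ref{sec:further} we build the other two models and deduce Corollary~\ref{cor:eight}.

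\section{Preliminaries}\label{sec:prel}

\subsection{Notation and Terminology}
For general background we refer to \cite{Je}. A \emph{space} is a separable metrizable space whose points are hereditarily countable sets, equipped with a countable base of nonempty open sets. The basic subsets of $\R$ are the rational open intervals. Those of a finite product are the products of basic sets.

A \emph{graph} on a space $X$ is a symmetric irreflexive relation $G\subseteq X^2$, and it is \emph{open} if it is open in $X^2$. Points $x,y$ are \emph{adjacent} if $(x,y)\in G$. A set is a \emph{clique} if any two distinct points of it are adjacent, and it is \emph{independent} if no two are. The graph is \emph{countably chromatic} if $X$ is a countable union of independent sets. For an open graph, the closure of an independent set is independent. Every space embeds in the Hilbert cube $\Hc$. Every open graph on a subspace of $\Hc$ is the restriction of an open graph on $\Hc$, and the latter is coded by a real.

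A nonempty set of reals is \emph{$\aleph_1$-dense} if it has no endpoints and has exactly $\aleph_1$ points between any two of its points. Such a set is isomorphic to one that meets every open interval of $\R$ in $\aleph_1$ points, and we always take it in this form. The words \emph{increasing}, \emph{decreasing}, and \emph{monotone} are meant strictly when applied to functions.

Let $A,B\subseteq\R$. Call $R\subseteq A\times B$ \emph{ample} if the sections $\{b \mid (a,b)\in R\}$ for $a\in A$ and $\{a \mid (a,b)\in R\}$ for $b\in B$ are all dense in $\R$. Let $\cP_R$ be the poset of finite increasing functions contained in $R$, ordered by reverse inclusion. If $R$ is ample, then it is dense to put a given $a\in A$ into the domain of a condition, or a given $b\in B$ into its range. A filter meeting these dense sets gives an isomorphism of $A$ onto $B$.

We often use the following fact. If $\langle p_\xi\mid\xi<\omega_1\rangle$ is a sequence in a ccc poset, then some condition forces that $p_\xi$ is in the generic filter for uncountably many $\xi$.

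\subsection{The Coloring Axioms}\label{sec:axioms}
The three principles are as follows.
\begin{itemize}[leftmargin=6em]
\item[$\SOCA$:] Every open graph on an uncountable space has an uncountable clique or an uncountable independent set.
\item[$\OT$:] Every open graph on a space has an uncountable clique or is countably chromatic.
\item[$\OA$:] If $X$ is a space of size $\aleph_1$ and the pairs of distinct points of $X$ are partitioned into open graphs $K_0,\dots,K_{n-1}$, then $X$ is a countable union of sets each of which is a clique for some $K_i$.
\end{itemize}

Let $G^+$ and $G^-$ be the open graphs on $\R^2$ in which $(x,y)$ and $(x',y')$ are adjacent when $(x-x')(y-y')$ is positive and negative, respectively. They partition the pairs of distinct points of any injective real function $f$. So if $|f|=\aleph_1$, each of the three axioms gives $f$ an uncountable monotone subfunction, and $\OA$ makes $f$ a countable union of monotone functions.

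The next implication is essentially contained in \cite[Section~6]{ARS}. We include the short proof.

\begin{lemma}\label{lem:implication}
$\MA+\OT+\OA$ implies $\BA$.
\end{lemma}
\begin{proof}
Call a relation \emph{$\sigma$-increasing} if it is a countable union of increasing functions. We first show that for any $A,B\subseteq\R$ of size $\aleph_1$, some $\sigma$-increasing subset of $A\times B$ has domain $A$. Under $\OT$, any two uncountable sets of reals have isomorphic uncountable subsets \cite[8.4]{To}. Applied to $B$ and its reverse, this gives an uncountable $B_0\subseteq B$ and a decreasing $g:B_0\to B$. By $\OA$, a bijection from $A$ onto $B_0$ is a union of monotone functions $f_n$ ($n<\omega$). Now replace each decreasing $f_n$ by $g\circ f_n$.

If $A$ and $B$ are $\aleph_1$-dense, apply this to $(A,B\cap J)$ and $(B,A\cap J)$ for all rational intervals $J$. We obtain an ample $\sigma$-increasing $R\subseteq A\times B$. To a condition of $\cP_R$ attach rational boxes that separate its pairs in both coordinates, and for each pair the index of an increasing function containing it. Conditions with the same data are compatible. So $\cP_R$ is ccc and $\MA$ applies.
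\end{proof}

\subsection{Heights and Duplication}\label{sec:heights}
Assume $\CH$ in this subsection. A \emph{chain} is a continuous increasing sequence $\langle M_\alpha\mid\alpha<\omega_1\rangle$ of countable elementary submodels of $H(\aleph_2)$ with $M_\alpha\in M_{\alpha+1}$. By $\CH$, its union includes $H(\aleph_1)$. The \emph{height} $\hgt(x)$ of $x\in H(\aleph_1)$ is the least $\alpha$ with $x\in M_{\alpha+1}$. Each height is taken only countably often, and $x\notin M_{\hgt(x)}$ if $\hgt(x)>0$.

Let $E$ be an open graph on a space $Y$, with $Y,E\in M_0$. A point $x\in Y$ is \emph{$E$-generic} if it lies in no $E$-independent set belonging to $M_{\hgt(x)}$. If $E$ is not countably chromatic, then there is an $E$-generic point of each height $\alpha$. Indeed, $M_{\alpha+1}$ contains a point outside all the independent sets in $M_\alpha$. This point is not in $M_\alpha$, because singletons are independent.

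The following lemma is a form of the duplication method of \cite{AS,ARS}.

\begin{lemma}\label{lem:dup}
Let $m\geq1$, and for $i<m$ let $E_i$ be an open graph on a space $Y_i$, with $Y_i,E_i\in M_0$. Suppose that $T\subseteq\prod_{i<m}Y_i$ satisfies:
\begin{enumerate}
\item for every $t\in T$, we have $\hgt(t_0)<\dots<\hgt(t_{m-1})$ and each $t_i$ is $E_i$-generic;
\item $\{\hgt(t_0)\mid t\in T\}$ is unbounded in $\omega_1$.
\end{enumerate}
Then there are basic sets $U_i^0,U_i^1\subseteq Y_i$ with $U_i^0\times U_i^1\subseteq E_i$ such that $T$ meets $\prod_{i<m}U_i^{\varepsilon(i)}$ for every $\varepsilon\in 2^m$. In particular, some $t,t'\in T$ satisfy $(t_i,t_i')\in E_i$ for all $i<m$.

The same holds if $T$ belongs to a forcing extension with no new reals.
\end{lemma}
\begin{proof}
Let $T_0$ be a countable dense subset of $T$. In either case $T_0$ is in the ground model, so $T_0\in M_\gamma$ for some $\gamma$. Let $F_m\in M_\gamma$ be the closure of $T_0$, and fix $t\in T$ with $\hgt(t_0)\geq\gamma$.

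By downward recursion we define sets $F_i\subseteq\prod_{j<i}Y_j$ with $F_i\in M_\gamma$ and $t\restriction i\in F_i$. Suppose that $F_{i+1}$ is given. The fiber
\[
\{u\in Y_i\mid (t\restriction i)^\frown u\in F_{i+1}\}
\]
belongs to $M_{\hgt(t_i)}$ and contains $t_i$, so it is not $E_i$-independent. Choose basic sets $U_i^0,U_i^1$ that both meet it and satisfy $U_i^0\times U_i^1\subseteq E_i$. Let $F_i$ be the set of those $s\in\prod_{j<i}Y_j$ whose fiber in $F_{i+1}$ meets both $U_i^0$ and $U_i^1$. Basic sets belong to $M_0$, so $F_i\in M_\gamma$.

At the end, the empty sequence is in $F_0$. Given $\varepsilon\in2^m$, we extend it one coordinate at a time to a point of $F_m\cap\prod_{i<m}U_i^{\varepsilon(i)}$. Since the box is open, it meets $T_0$.
\end{proof}

\subsection{Iterations}\label{sec:iter}
We force over models of $\CH+\diamondsuit(S^2_1)$, such as $L$, where $S^2_1=\{\alpha<\omega_2\mid\mathrm{cf}(\alpha)=\omega_1\}$. A \emph{standard iteration} is a finite support iteration $\langle\cP_\alpha,\dot\cQ_\alpha\mid\alpha<\omega_2\rangle$ of ccc posets of size at most $\aleph_1$. We write $V_\alpha$ for the extension by $\cP_\alpha$. For $\alpha<\omega_2$ it satisfies $\CH$, and for $\alpha\in S^2_1$ each of its reals appears at an earlier stage. As in the usual consistency proof of $\MA+\OT$ (see \cite{To,Ve}), objects of $V_\alpha$ are \emph{presented} at stage $\alpha$ so that the following hold, whatever iterands are chosen.
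\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Every element of $H(\aleph_2)$ in $V_{\omega_2}$ is presented at cofinally many stages outside $S^2_1$.
\item\label{S2} Suppose that, in $V_{\omega_2}$, an open graph $H$ on $\Hc$ is not countably chromatic on a set $X\subseteq\Hc$. Then at some $\alpha\in S^2_1$ the pair $(X\cap V_\alpha,H)$ is presented, and $H$ is not countably chromatic on $X\cap V_\alpha$ in $V_\alpha$.
\end{enumerate}
Here \ref{S1} is ordinary bookkeeping. For \ref{S2}, fix a name for $X$. A closure argument gives a club such that, for all $\alpha\in S^2_1$ in it, the restriction of the name to $\cP_\alpha$ names $X\cap V_\alpha$, and no countable family of closed $H$-independent sets coded in $V_\alpha$ covers $X\cap V_\alpha$. The diamond sequence guesses the restricted name, together with a name for a code of $H$, at one such $\alpha$.

Thus $\OT$ holds in $V_{\omega_2}$ provided that, at each $\alpha\in S^2_1$, we add an uncountable clique to the presented graph unless it is countably chromatic.

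\section{Main result}\label{sec:main}

In this section $\cI$ is either the ideal $\Ct$ of countable subsets of $\omega_1$ or the nonstationary ideal $\NS$, computed in the model at hand. In both cases, a ccc name for a member of $\cI$ is forced to be included in a fixed ground model member of $\cI$.

\begin{definition}
Let $Z=\{z_\xi\mid\xi<\omega_1\}$ be a space with a fixed injective enumeration, and let $\cG$ be a nonempty countable family of open graphs on $Z$. The pair $(Z,\cG)$ is \emph{$\cI$-wild} if $\{\xi\mid z_\xi\in W\}\in\cI$ whenever $W\subseteq Z$ is independent for some $G\in\cG$.
\end{definition}

Every $\Ct$-wild pair is $\NS$-wild. The example we need is classical.

\begin{lemma}\label{lem:exists}
Under $\CH$ there is an injective real function $f$ such that $(f,\{G^+,G^-\})$ is $\Ct$-wild.
\end{lemma}
\begin{proof}
List as $\langle F_\xi\mid\xi<\omega_1\rangle$ the closed subsets of $\R^2$ that are independent for $G^+$ or for $G^-$. They are nowhere dense. By the Baire category theorem, choose $z_\xi$ outside $\bigcup_{\eta\leq\xi}F_\eta$ and off the horizontal and vertical lines through the earlier points. Let $f=\{z_\xi\mid\xi<\omega_1\}$.
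\end{proof}

As long as this pair is $\Ct$-wild, $f$ has no uncountable monotone subfunction. As long as it is $\NS$-wild, $f$ is not a countable union of monotone functions, so $\OA$ fails. Theorems~\ref{thm:monotone} and~\ref{thm:two}(a) are therefore consequences of the following preservation theorem.

\begin{theorem}\label{thm:main}
Assume $\CH+\diamondsuit(S^2_1)$, and let $(Z,\cG)$ be $\cI$-wild. Then there is a ccc extension in which $\MA+\BA$ holds and $(Z,\cG)$ is still $\cI$-wild. If $\cI=\NS$, the extension can be chosen to satisfy $\OT$ too.
\end{theorem}

Fix an $\cI$-wild pair $(Z,\cG)$. Call a poset $\cP$ \emph{good} if for all $G\in\cG$, all $I\subseteq\omega_1$ with $I\notin\cI$, and all sequences $\langle p_\xi\mid\xi\in I\rangle$ in $\cP$, there are $\xi,\eta\in I$ such that $(z_\xi,z_\eta)\in G$ and $p_\xi,p_\eta$ are compatible. Wildness says precisely that the trivial poset is good.

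\begin{lemma}\label{lem:good}
A good poset is ccc and forces that $(Z,\cG)$ is $\cI$-wild. A finite support iteration of posets that are forced to be good is good.
\end{lemma}
\begin{proof}
Taking $I=\omega_1$ shows that a good poset has no uncountable antichain. Suppose that $p$ forces $\dot J\notin\cI$, and let $G\in\cG$. Let $I$ be the set of $\xi$ for which some $p_\xi\leq p$ forces $\xi\in\dot J$. Then $I\notin\cI$. So by goodness some extension of $p$ forces that $\{z_\xi\mid\xi\in\dot J\}$ is not $G$-independent.

For iterations we use induction on the length. Suppose that $\cP$ is good and forces $\dot\cQ$ to be good. Let $G\in\cG$ and $\langle(p_\xi,\dot q_\xi)\mid\xi\in I\rangle$ be given, with $I\notin\cI$. Let $\dot I$ name the set of $\xi\in I$ for which $p_\xi$ is in the generic filter. A ground model set that is forced to include $\dot I$ includes $I$. Since $\cP$ is ccc, some condition therefore forces $\dot I\notin\cI$. In an extension below that condition, the goodness of $\dot\cQ$ gives $\xi,\eta\in\dot I$ with $(z_\xi,z_\eta)\in G$ and $\dot q_\xi,\dot q_\eta$ compatible. Then $(p_\xi,\dot q_\xi)$ and $(p_\eta,\dot q_\eta)$ are compatible.

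At a limit stage $\alpha$, shrink $I$ to a set outside $\cI$ on which the supports form a $\Delta$-system. For $\cI=\NS$ this is the usual application of Fodor's lemma. The root is included in some $\beta<\alpha$, and it suffices to apply the goodness of $\cP_\beta$ to the restricted conditions.
\end{proof}

From here until the proof of Theorem~\ref{thm:main} we assume $\CH$, and every chain has $\langle z_\xi\mid\xi<\omega_1\rangle$, $Z$, and $\cG$ in $M_0$. Given a chain, put
\[
I^*=\begin{cases}
\omega_1\setminus M_1&\text{if }\cI=\Ct,\\
\{\delta<\omega_1\mid M_\delta\cap\omega_1=\delta\}&\text{if }\cI=\NS.
\end{cases}
\]
For $\xi\in I^*$ the point $z_\xi$ is $G$-generic for every $G\in\cG$. If $\cI=\Ct$, this is because an independent set in $M_{\hgt(z_\xi)}$ is countable, and hence included in that model. If $\cI=\NS$, then $\hgt(z_\xi)=\xi$, which is a limit ordinal, and $\xi$ lies in every club belonging to $M_\xi$.

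The complement of $I^*$ is in $\cI$. So to show that a poset is good, it is enough to verify the defining property for all \emph{uncountable} $I\subseteq I^*$. In doing so we may pass freely to uncountable subsets.

We begin with isomorphisms. Arranging the heights of the admissible pairs in a graph without cycles is a device from \cite{AS} and \cite[Section~9]{ARS}. What we need in addition is that the resulting poset is good, even though $z_\xi$ may share its height with points that have to be matched.

\begin{proposition}\label{prop:iso}
For any two $\aleph_1$-dense sets $A$ and $B$ there is a good poset of size $\aleph_1$ that forces $A\cong B$.
\end{proposition}
\begin{proof}
Fix a chain with $A,B\in M_0$. By elementarity, the points of $A$ of any given height are dense in $\R$, and the same is true of $B$. We construct an ample $R\subseteq A\times B$ such that:
\begin{enumerate}[label=(R\arabic*)]
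\item\label{R1} $\hgt(a)\neq\hgt(b)$ for all $(a,b)\in R$;
\item\label{R2} the map $(a,b)\mapsto\max\{\hgt(a),\hgt(b)\}$ is injective on $R$;
\item\label{R3} for each $\gamma<\omega_1$, only countably many pairs in $R$ have a coordinate of height at most $\gamma$.
\end{enumerate}
Let $\lambda<\omega_1$ be zero or a limit. A \emph{task} for $\lambda$ consists of one of the two sides $A$ and $B$, a point $x$ on that side with $\lambda\leq\hgt(x)<\lambda+\omega$, and a rational interval $J$. List the tasks with indices $n\geq1$, repetitions allowed, so that the point of the $n$th task has height less than $\lambda+n$. For the $n$th task choose $y\in J$ of height $\lambda+n$ on the opposite side. Put $(x,y)$ into $R$ if the side of the task is $A$, and $(y,x)$ otherwise. Doing this for all $\lambda$ gives the required $R$.

The poset $\cP_R$ forces $A\cong B$, and we show that it is good. Let $G\in\cG$, let $I\subseteq I^*$ be uncountable, and let $p_\xi\in\cP_R$ for $\xi\in I$. We may assume that the $p_\xi$ form a $\Delta$-system. We may also assume that there are rational intervals $J_0<\dots<J_{l-1}$ and $J'_0<\dots<J'_{l-1}$ such that every $p_\xi$ consists of one pair $(a^\xi_k,b^\xi_k)$ from each box $J_k\times J_k'$. Let $D$ be the set of $k<l$ whose box contains no pair of the root. Then $p_\xi\cup p_\eta$ is a condition provided that
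\begin{equation}\label{eq:sign}
(a_k^\xi-a_k^\eta)(b_k^\xi-b_k^\eta)>0\qquad\text{for all }k\in D.
\end{equation}

Consider the finite sequence whose entries are $z_\xi$ and the reals $a_k^\xi,b_k^\xi$ for $k\in D$. By \ref{R3}, for each $\gamma$ only countably many of these sequences have an entry of height at most $\gamma$. Discard those with an entry of height $0$. Group the entries of equal height into blocks $t^\xi_0,\dots,t^\xi_{m-1}$, listed by increasing height. We may assume that the grouping of the positions does not depend on $\xi$.

Thus $t_i^\xi\in Y_i$, where $Y_i=\R^{d_i}\times Z$ for the block containing $z_\xi$, and $Y_i=\R^{d_i}$ for the other blocks. Define an open graph $E_i$ on $Y_i$ as follows. Two points are adjacent if they differ in each of the $d_i$ real coordinates and, when $Z$ is a factor, their $Z$-coordinates are $G$-adjacent.

\begin{claim}
Each $t_i^\xi$ is $E_i$-generic.
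\end{claim}
\begin{proof}
Let $\alpha=\hgt(t_i^\xi)$. Call a subset of $Y_i$ \emph{thin} if some real coordinate is constant on it, or if $Z$ is a factor and its projection to $Z$ is $G$-independent. Let $\cJ$ be the $\sigma$-ideal generated by the thin sets.

No thin set in $M_\alpha$ contains $t_i^\xi$, because the real entries of $t_i^\xi$ are outside $M_\alpha$ and $z_\xi$ is $G$-generic. By elementarity, every member of $\cJ\cap M_\alpha$ is a union of thin sets that belong to $M_\alpha$. It therefore suffices to show that every $E_i$-independent set is in $\cJ$.

Let $W\notin\cJ$. Remove from $W$ all basic sets whose intersection with $W$ is in $\cJ$. What remains is a set $W'\notin\cJ$ that has no nonempty relatively open subset in $\cJ$. If $Z$ is a factor, then, since $W'$ is not thin and $G$ is open, there are nonempty relatively open $W_0,W_1\subseteq W'$ such that the $Z$-coordinates of any $u\in W_0$ and $v\in W_1$ are $G$-adjacent. Otherwise let $W_0=W_1=W'$. Pick $u\in W_0$. As $W_1\notin\cJ$, some $v\in W_1$ differs from $u$ in every real coordinate. Then $(u,v)\in E_i$, so $W$ is not independent.
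\end{proof}

Apply Lemma~\ref{lem:dup} to $\{t^\xi\mid\xi\in I\}$ to obtain basic sets $U_i^0,U_i^1$. Let $c$ be one of the real positions $a_k,b_k$ ($k\in D$), and let $i(c)$ be the index of its block. The projections of $U^0_{i(c)}$ and $U^1_{i(c)}$ to position $c$ are disjoint intervals. Put $s(c)=0$ if the first lies below the second, and $s(c)=1$ otherwise. Consider the following equations in the unknown $\varepsilon\in2^m$:
\begin{equation}\label{eq:parity}
s(a_k)+\varepsilon(i(a_k))\equiv s(b_k)+\varepsilon(i(b_k))\pmod 2\qquad(k\in D).
\end{equation}
By \ref{R1}, each equation involves two different blocks. By \ref{R2}, each block is the higher of the two in at most one equation. So we can solve \eqref{eq:parity} by choosing $\varepsilon(0),\dots,\varepsilon(m-1)$ in this order.

Choose $\xi,\eta\in I$ with $t^\xi\in\prod_{i<m}U_i^{\varepsilon(i)}$ and $t^\eta\in\prod_{i<m}U_i^{1-\varepsilon(i)}$. For each real position $c$ we have $c^\xi\neq c^\eta$, and $c^\xi<c^\eta$ exactly when $s(c)+\varepsilon(i(c))$ is even. Hence \eqref{eq:parity} gives \eqref{eq:sign}, and $p_\xi,p_\eta$ are compatible. Finally, $G$ is symmetric, so $(z_\xi,z_\eta)\in G$ whichever value $\varepsilon$ takes on the block containing $z_\xi$.
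\end{proof}

The next lemma serves for both $\OT$ and $\MA$.

\begin{lemma}\label{lem:pairs}
Fix a chain, and let $H$ be an open graph on a space $X$, with $X,H\in M_0$. Let $x_\alpha^j$, for $\alpha<\omega_1$ and $j<2$, be $H$-generic points such that:
\begin{enumerate}
\item $\hgt(x_\alpha^j)\neq\hgt(x_\beta^{j'})$ whenever $\alpha\neq\beta$;
\item for all $\alpha<\omega_1$ and $\xi\in I^*$ there is $j<2$ with $\hgt(x_\alpha^j)\neq\hgt(z_\xi)$.
\end{enumerate}
Say that $\alpha$ and $\beta$ are \emph{joined} if $(x_\alpha^j,x_\beta^j)\in H$ for some $j<2$. Then some good poset of size $\aleph_1$ adds an uncountable set of pairwise joined ordinals.
\end{lemma}
\begin{proof}
Let $\cQ$ consist of the finite sets of pairwise joined ordinals, ordered by reverse inclusion. It suffices to show that $\cQ$ is good. Then $\cQ$ is ccc, so some condition forces the union of the generic filter to be uncountable, and the part of $\cQ$ below that condition is also good.

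Let $G\in\cG$, let $I\subseteq I^*$ be uncountable, and let $q_\xi\in\cQ$ for $\xi\in I$. We may assume that the $q_\xi$ form a $\Delta$-system with root $r$, and that the sets $q_\xi\setminus r=\{\alpha(\xi,k)\mid k<n\}$ all have size $n$. Since $H$ is open, we may also assume that there are basic sets $O_k^j$, independent of $\xi$, such that $x^j_{\alpha(\xi,k)}\in O_k^j$, and such that for $k\neq k'$ we have $O_k^j\times O_{k'}^j\subseteq H$ for some $j<2$. Then $\alpha(\xi,k)$ and $\alpha(\eta,k')$ are joined whenever $k\neq k'$.

By (2), we may assume that there are $j(k)<2$, independent of $\xi$, such that $x_{\alpha(\xi,k)}^{j(k)}$ and $z_\xi$ have different heights. By (1), the $n+1$ points
\[
z_\xi,\ x^{j(0)}_{\alpha(\xi,0)},\ \dots,\ x^{j(n-1)}_{\alpha(\xi,n-1)}
\]
then have pairwise distinct heights, and the least of these heights is unbounded as $\xi$ varies. We may assume that the order of the heights does not depend on $\xi$. Apply Lemma~\ref{lem:dup}, with the graph $G$ at the position of $z_\xi$ and the graph $H$ at the other positions. We obtain $\xi,\eta\in I$ such that $(z_\xi,z_\eta)\in G$ and $\alpha(\xi,k),\alpha(\eta,k)$ are joined for every $k<n$. So $q_\xi\cup q_\eta\in\cQ$.
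\end{proof}

For $\cI=\NS$, we can add cliques by keeping their heights off a club. This technique is due to Moore \cite{Mo21} and Notaro \cite{No}. The latter proves the analogue of the next proposition for nonstationarily $2$-entangled sequences, and uses it to preserve such a sequence while forcing $\MA+\OT$.

\begin{proposition}\label{prop:clique}
Let $\cI=\NS$, and let $H$ be an open graph on a space $X$ that is not countably chromatic. Then some good poset of size $\aleph_1$ adds an uncountable $H$-clique.
\end{proposition}
\begin{proof}
Fix a chain with $X,H\in M_0$, and let $x_\alpha^0=x_\alpha^1$ be an $H$-generic point of height $\alpha+1$. For $\xi\in I^*$ the height of $z_\xi$ is a limit ordinal, so Lemma~\ref{lem:pairs} applies.
\end{proof}

Posets that are not good are handled by the explicit contradiction method of Abraham and Shelah \cite{AS}. For $\cI=\Ct$ it may be impossible to add a $G$-clique by a good poset, which is why Lemma~\ref{lem:pairs} deals with pairs.

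\begin{proposition}\label{prop:explicit}
If a ccc poset $\cP$ is not good, then some good poset of size $\aleph_1$ adds an uncountable antichain to $\cP$.
\end{proposition}
\begin{proof}
There are $G\in\cG$, $I\notin\cI$, and $\langle p_\xi\mid\xi\in I\rangle$ such that $p_\xi$ and $p_\eta$ are incompatible whenever $(z_\xi,z_\eta)\in G$. Fix a chain and an uncountable $I'\subseteq I\cap I^*$ on which $\xi\mapsto\hgt(z_\xi)$ is injective. Since $\cP$ is ccc, we can recursively choose pairwise disjoint two-element sets $\{\xi(\alpha,0),\xi(\alpha,1)\}\subseteq I'$, for $\alpha<\omega_1$, such that $p_{\xi(\alpha,0)}$ and $p_{\xi(\alpha,1)}$ have a common extension $q_\alpha$.

The points $x_\alpha^j=z_{\xi(\alpha,j)}$ are $G$-generic and have pairwise distinct heights. So they satisfy both hypotheses of Lemma~\ref{lem:pairs}, with $X=Z$ and $H=G$. If $\alpha$ and $\beta$ are joined, then $p_{\xi(\alpha,j)}$ and $p_{\xi(\beta,j)}$ are incompatible for some $j$, and hence so are $q_\alpha$ and $q_\beta$. The poset given by the lemma therefore adds an uncountable antichain to $\cP$.
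\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We define a standard iteration of good posets. By Lemma~\ref{lem:good}, the pair $(Z,\cG)$ is then $\cI$-wild in $V_\alpha$ for every $\alpha\leq\omega_2$. Since $\CH$ holds in $V_\alpha$ for $\alpha<\omega_2$, the three propositions are available at every stage.

Suppose that $\alpha\notin S^2_1$. If two $\aleph_1$-dense sets are presented, make them isomorphic by Proposition~\ref{prop:iso}. If a ccc poset of size at most $\aleph_1$ is presented, force with it when it is good, and otherwise add an uncountable antichain to it by Proposition~\ref{prop:explicit}. Suppose that $\alpha\in S^2_1$ and $\cI=\NS$. If the presented graph is not countably chromatic, add an uncountable clique to it by Proposition~\ref{prop:clique}. In all other cases force trivially.

By \ref{S1}, $\BA$ holds in $V_{\omega_2}$. By \ref{S2}, so does $\OT$ when $\cI=\NS$. To verify $\MA$ it is enough to consider, in $V_{\omega_2}$, a ccc poset $\cP$ on a subset of $\omega_1$ and a family of $\aleph_1$ dense sets. By \ref{S1}, $\cP$ is presented at a stage $\alpha\notin S^2_1$ at which the family has already appeared. It is ccc in both $V_\alpha$ and $V_{\alpha+1}$, so it was good in $V_\alpha$ and we forced with it. The filter added at that stage meets all the given dense sets.
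\end{proof}

\section{Two further models}\label{sec:further}

We now turn to the models of $\OA$.

\begin{definition}
Let $K$ be an open graph on a space $X$. We say that $X$ is \emph{$K$-rich} if, for every $d\geq1$, every uncountable family of pairwise disjoint $d$-tuples of distinct points of $X$ has members $s,t$ with $(s_j,t_j)\in K$ for all $j<d$.
\end{definition}

If every uncountable subset of $X$ includes an uncountable $K$-clique, then $X$ is $K$-rich, as we can refine the family one coordinate at a time. Richness passes down to inner models that contain $X$ and $K$ and have the same $\omega_1$.

The next proposition is the preassignment of colors from \cite[Section~3]{ARS}. We need it for graphs that may fail to cover all pairs, and with a stronger chain condition.

\begin{proposition}\label{prop:pre}
Assume $\CH$. Let $K_0,\dots,K_{n-1}$ be open graphs on a space $X$, let $K$ be their union, and suppose that $X$ is $K$-rich. Then some poset $\cP$ of size at most $\aleph_1$ forces $X$ to be a countable union of sets each of which is a clique for some $K_i$. Moreover, $\cP$ is ccc, and it remains ccc in every forcing extension with no new reals.
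\end{proposition}
\begin{proof}
Fix a chain with $X,K_0,\dots,K_{n-1}\in M_0$. For $e\in n^d$, let $K_e$ be the open graph on $X^d$ in which $s$ and $t$ are adjacent if $(s_j,t_j)\in K_{e(j)}$ for all $j<d$.

\begin{claim}
There is $\kappa:X\to n$ such that every nonempty tuple $t$ of distinct points of $X$ of the same nonzero height is $K_{\kappa\circ t}$-generic.
\end{claim}
\begin{proof}
Let $t$ be such a $d$-tuple, of height $\alpha$. We first show that $t$ is $K_e$-generic for some $e\in n^d$. Otherwise, intersecting finitely many witnesses, we find $F\in M_\alpha$ that contains $t$ and is $K_e$-independent for every $e$. We may assume that $F$ consists of tuples of distinct points. Take a maximal pairwise disjoint subfamily of $F$ in $M_\alpha$. It is countable because $X$ is $K$-rich, so it is included in $M_\alpha$. But then $t$ is disjoint from all its members, contradicting maximality.

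So the set $C_t$ of colorings $\kappa$ of the points of height $\alpha$ for which $t$ is $K_{\kappa\circ t}$-generic is nonempty. It is closed in the product topology. If every entry of $s$ occurs in $t$, then $C_t\subseteq C_s$, since the preimage of an independent set under the corresponding projection is independent. By compactness, the sets $C_t$ have a common element. Do this for each $\alpha>0$, and color the points of height $0$ arbitrarily.
\end{proof}

Let $\cP$ consist of the finite partial functions $p$ from $X$ to $\omega$ such that $(x,y)\in K_i$ whenever $x\neq y$, $p(x)=p(y)$, and $\kappa(x)=\kappa(y)=i$. Order it by reverse inclusion. Any point can be added to the domain of a condition by giving it an unused value. Hence the generic function is total, and together with $\kappa$ it gives the required decomposition.

Work in the ground model or in an extension with no new reals, and let $p_\xi$ ($\xi<\omega_1$) be distinct conditions. We may assume that their domains form a $\Delta$-system and that they agree on the root. We may also assume that the rest of the domain of $p_\xi$ consists of $d\geq1$ points $x^\xi_0,\dots,x^\xi_{d-1}$, listed with nonzero and nondecreasing heights. Refining further, we make the following data independent of $\xi$:
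\begin{itemize}
\item the number $d$ and the pattern of equalities among the heights;
\item the values $p_\xi(x_j^\xi)$ and $e(j)=\kappa(x_j^\xi)$;
\item basic sets $O_j\ni x_j^\xi$ such that $O_j\times O_k\subseteq K_i$ whenever $(x_j^\xi,x_k^\xi)\in K_i$.
\end{itemize}
Group the points $x_j^\xi$ into blocks of equal height. By the claim, Lemma~\ref{lem:dup} applies to these blocks. It gives $\xi\neq\eta$ with $(x_j^\xi,x_j^\eta)\in K_{e(j)}$ for all $j<d$. The sets $O_j$ take care of the pairs $(x_j^\xi,x_k^\eta)$ with $j\neq k$. So $p_\xi\cup p_\eta\in\cP$.
\end{proof}

As in Farah's proof that $\OT$ does not imply $\BA$ \cite{Fa}, we preserve a Suslin tree along an iteration and force with it at the end. The additional point is that $\OA$ holds after this last step.

\begin{proof}[Proof of Theorem~\ref{thm:two}\textup{(b)}]
Start from $L$ and fix a normal Suslin tree $S$. While $S$ is Suslin, forcing with it is ccc, adds no reals, and adds a new subset of $\omega_1$. A ccc poset $\cP$ keeps $S$ Suslin exactly when $\cP\times S$ is ccc, that is, when $S$ forces $\cP$ to be ccc. So the posets of Proposition~\ref{prop:pre} keep $S$ Suslin. By the usual $\Delta$-system argument, so do their finite support iterations.

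Define a standard iteration as follows. At a stage outside $S^2_1$, apply Proposition~\ref{prop:pre} to the presented object if it satisfies the hypotheses. At a stage in $S^2_1$, suppose that the presented graph $H$ on $X$ is not countably chromatic. Fix a chain with $X,H\in M_0$, and let $Y$ contain one $H$-generic point of each height. By Lemma~\ref{lem:dup}, $Y$ is $H$-rich. Apply Proposition~\ref{prop:pre} to $Y$ and $H$, with $n=1$. This adds an uncountable $H$-clique. In all other cases force trivially.

In the resulting model $W$, the tree $S$ is Suslin and $\OT$ holds. Since richness passes to the intermediate models, \ref{S1} shows that $W$ also satisfies:
\begin{itemize}
\item[$(*)$] If $K_0,\dots,K_{n-1}$ are open graphs on a space $X$ of size at most $\aleph_1$, and $X$ is rich for their union, then $X$ is a countable union of sets each of which is a clique for some $K_i$.
\end{itemize}
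We show that forcing with $S$ over $W$ gives the desired model. The points of $\Hc$ and the open graphs on $\Hc$ in the extension all belong to $W$. Given $s\in S$ and a name $\dot X$ for a subset of $\Hc$, let
\[
X_s=\{x\in\Hc\mid\text{some extension of $s$ forces }x\in\dot X\}.
\]
For $x\in X_s$ fix such an extension $t_x$. Note that $s$ forces $\dot X\subseteq X_s$.

To verify $\OT$, suppose that $s$ forces that an open graph $H$ is not countably chromatic on $\dot X$. Then $H$ is not countably chromatic on $X_s$ in $W$, so it has an uncountable clique $C\subseteq X_s$. By the ccc, some extension of $s$ forces that $t_x$ is in the generic branch for uncountably many $x\in C$. That condition forces $C\cap\dot X$ to be an uncountable clique.

To verify $\OA$, let $K_0,\dots,K_{n-1}$ be open graphs on $\Hc$ with union $K$, and suppose that $s$ forces $\dot X$ to be a $K$-clique of size $\aleph_1$. By the ccc, $|X_s|=\aleph_1$. Since $S$ is Suslin, every uncountable subset of $X_s$ in $W$ contains distinct $x,y$ for which $t_x$ and $t_y$ are comparable. For these we have $(x,y)\in K$. Thus $X_s$ has no uncountable $K$-independent subset. By $\OT$ in $W$, every uncountable subset of $X_s$ includes an uncountable $K$-clique, so $X_s$ is $K$-rich. Now $(*)$ decomposes $X_s$, and $s$ forces that this decomposition covers $\dot X$.

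Finally, we refute $\BA$. In $W$, take an $\aleph_1$-dense set $A$ and distinct reals $x_\xi\notin A$ for $\xi<\omega_1$. In the extension, take $N\subseteq\omega_1$ with $N\notin W$. The set $B=A\cup\{x_\xi\mid\xi\in N\}$ is $\aleph_1$-dense and does not belong to $W$. An isomorphism from $A$ onto $B$ would extend to an order automorphism $h$ of $\R$. Such an $h$ is coded by a real, so $h\in W$ and $B=h[A]\in W$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}\textup{(c)}]
Let $K$ and $K'$ be the open graphs on $2^\omega$ in which distinct $x,y$ are adjacent when the first place where they differ is even and odd, respectively. Every nonempty open set contains edges of both graphs.

Starting from $L$, we define a standard iteration that adds reals $r_\alpha\in2^\omega$. Write $X_\alpha=\{r_\beta\mid\beta<\alpha\}$. The iterand at stage $\alpha$ has three steps.
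\begin{enumerate}
\item Make $X_\alpha$ a countable union of $K$-cliques by Proposition~\ref{prop:pre}.
\item Add a Cohen real $r_\alpha$.
\item Treat the presented object. If it is a poset of size at most $\aleph_1$ that is ccc at this point, force with it. If it is a pair of $\aleph_1$-dense sets, make them isomorphic by a ccc poset of size $\aleph_1$, using \cite{Ba} or Proposition~\ref{prop:iso}. If it is an instance of $\OA$, apply Proposition~\ref{prop:pre}.
\end{enumerate}

For the first step we must check that $X_\alpha$ is $K$-rich in $V_\alpha$. By induction, $X_{\beta+1}$ is a countable union of $K$-cliques in $V_\alpha$ for every $\beta<\alpha$. This suffices unless $\mathrm{cf}(\alpha)=\omega_1$.

In that case let $T$ be an uncountable family of pairwise disjoint $d$-tuples of distinct points of $X_\alpha$. Go through the coordinates $j<d$ in turn. If, for some $\beta<\alpha$, uncountably many $t\in T$ have $t_j\in X_\beta$, shrink $T$ to an uncountable family whose $j$th entries lie in a single $K$-clique. Let $D$ be the set of coordinates for which this was not done. If $D$ is empty, any two members of $T$ are as required.

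Otherwise let $F\subseteq(2^\omega)^D$ be the closure of $\{t\restriction D\mid t\in T\}$. It is coded in $V_\beta$ for some $\beta<\alpha$. By the definition of $D$, some $t\in T$ has $t_j\notin X_\beta$ for all $j\in D$. Then $t\restriction D$ is a point of $F$ that is Cohen generic over $V_\beta$, so $F$ has nonempty interior. Hence $F$ contains two points that are $K$-adjacent in every coordinate. Since $K$ is open, two members of $T$ are $K$-adjacent in every coordinate in $D$. They are also adjacent in the remaining coordinates, by the way $T$ was shrunk. So $X_\alpha$ is $K$-rich.

By \ref{S1}, the final model satisfies $\MA+\BA+\OA$. Consider the graph $K'$ on $X_{\omega_2}$. Every subset of size $\aleph_1$ is a countable union of $K$-cliques, so there is no uncountable $K'$-clique. On the other hand, $K'$-independent sets are nowhere dense. The closures of countably many of them are coded in some $V_\alpha$ with $\alpha<\omega_2$, and so they all miss $r_\alpha$. Hence $K'$ is not countably chromatic on $X_{\omega_2}$, and $\OT$ fails.
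\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eight}]
The assignment $\OT+\OA+\neg\BA$ is consistent by Theorem~\ref{thm:two}(b), and it contradicts $\MA$ by Lemma~\ref{lem:implication}. The table gives a model of $\MA$ for each of the other assignments.
\begin{center}
\begin{tabular}{cccl}
$\BA$ & $\OT$ & $\OA$ & Model\\ \hline
yes & yes & yes & the usual ccc iteration\\
yes & yes & no & Theorem~\ref{thm:two}(a)\\
yes & no & yes & Theorem~\ref{thm:two}(c)\\
yes & no & no & Theorem~\ref{thm:monotone}\\
no & yes & no & \cite[Theorem~1]{No}\\
no & no & yes & \cite[Theorem~3.1]{ARS}, with an increasing set\\
no & no & no & \cite{AS}, with a $2$-entangled set
\end{tabular}
\end{center}
For the first row, use step (3) of the preceding proof at stages outside $S^2_1$, and add cliques at stages in $S^2_1$ as in the proof of Theorem~\ref{thm:two}(b). In the sixth row, an increasing set carries no uncountable decreasing partial function into itself, which contradicts both $\BA$ and $\OT$. In the last row, two disjoint uncountable subsets of a $2$-entangled set admit no uncountable monotone partial function between them, which contradicts all three axioms.
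\end{proof}

\end{document}
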